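\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Du}{\mathcal{J}}

\begin{document}
\title[Control of NLS around an obstacle]{Boundary control of the cubic Schr\"odinger equation around an obstacle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Schr\"odinger equation, exact controllability, exterior domains, local smoothing, Fredholm alternative}

\begin{abstract}
Capistrano--Filho, Rosier and Zhang recently showed that the cubic Schr\"odinger equation between a non-trapping obstacle and a sphere is locally exactly controllable from the sphere, in $H^1$ and $H^2$, in any time and in dimensions two and three. We give a short proof of this theorem. Apart from textbook analysis, it uses only the local smoothing effect of Burq, G\'erard and Tzvetkov. The linear problem is solved by one application of the Fredholm alternative in $L^2$, and the cubic term is handled by H\"older's inequality. No observability inequality in negative Sobolev spaces, no unique continuation theorem and no Strichartz estimate is needed. By interpolation, the result extends to $H^s$ for all $s\in[1,2]$.
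\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
We consider the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+\Delta u+\lambda|u|^2u=0\qquad\text{in }\Omega_0\times(0,T),
\end{equation}
with $\lambda\in\R$, in the region $\Omega_0$ lying between an obstacle $\Theta$ and a sphere that encloses it. Our standing hypothesis is
\begin{equation}\tag{H}
\boxed{\parbox{0.82\textwidth}{The obstacle $\Theta\neq\emptyset$ is a smoothly bounded compact subset of $\R^n$, $n\geq2$, with connected complement $\Omega$. It is non-trapping: each generalized ray of geometric optics in $\overline\Omega$ escapes from every ball in finite time.}}
\end{equation}
Write $B_R=\{|x|<R\}$. Given $R_0$ with $\Theta\subset B_{R_0}$, put
$$
\Omega_0=\Omega\cap B_{R_0},\qquad\Gamma_1=\partial B_{R_0},\qquad\Gamma_2=\partial\Theta .
$$
Only the sphere carries a control:
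\begin{equation}\label{bc}
u=h\ \text{ on }\Gamma_1\times(0,T),\qquad u=0\ \text{ on }\Gamma_2\times(0,T).
\end{equation}

\medskip
\noindent\textbf{Question $\mathcal A$:} \textit{Can any two small states vanishing on $\Gamma_2$ be joined, in a prescribed time, by a solution of \eqref{nls}--\eqref{bc}?}
\medskip

The answer is yes, by the main theorem of Capistrano--Filho, Rosier and Zhang \cite{CRZ}. The purpose of this note is to prove that theorem by simpler means.

\subsection{Previous works}
For the \emph{linear} equation on a bounded domain, Lebeau \cite{Lebeau} proved controllability in arbitrary time under the geometric control condition of \cite{BLR}. The idea of obtaining controls from a smoothing property, by inverting a compact perturbation of the identity, appears in the work of Littman, Taylor and Horn \cite{LT,HL}. Dehman and Lebeau \cite{DL} showed for waves that the $L^2$-optimal control inherits the regularity of the data; see Laurent \cite[Section 4]{Laurent} for the Schr\"odinger equation and Ervedoza and Zuazua \cite{EZ} for general groups.

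For the \emph{nonlinear} equation, Rosier and Zhang \cite{RZ} obtained local controllability from the whole boundary by restricting controlled solutions defined on $\R^n$. Recently Zhang and Li \cite{ZL} proved global internal controllability for Lipschitz nonlinearities, under a convexity condition on the geometry.

In \emph{exterior domains}, Burq, G\'erard and Tzvetkov \cite{BGT} established the local smoothing effect and derived from it a Cauchy theory for NLS. Bortot and Cavalcanti \cite{BC} combined local smoothing with compactness and uniqueness to stabilize the damped equation in $L^2$. The closest work is \cite{CRZ}, which contains the only earlier proof of Theorem \ref{main} known to us. There, observability inequalities in negative Sobolev spaces are obtained from commutator estimates, the Aubin--Lions--Simon lemma and a unique continuation argument. Controls are then found by duality. The nonlinear step in $H^1$ rests on the Strichartz estimates of \cite{BGT} for $n=2$, and on those of Blair, Smith and Sogge \cite{BSS} for $n=3$.

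\subsection{Main results}
The following statement is \cite[Theorem 1.1]{CRZ}.

\begin{theorem}[Exact boundary controllability]\label{main}
Assume \textup{(H)}, and let $n\in\{2,3\}$, $s\in\{1,2\}$ and $T>0$. There is $\delta>0$ with the following property. If $u_0,u_1\in H^s(\Omega_0)$ vanish on $\Gamma_2$ and have norm at most $\delta$, then there exist
$$
h\in C([0,T];H^{s-1/2}(\Gamma_1))\qquad\text{and}\qquad u\in C([0,T];H^s(\Omega_0))
$$
such that $u(0)=u_0$, $u(T)=u_1$, equation \eqref{nls} holds in the sense of distributions, and \eqref{bc} holds in the sense of traces.
\end{theorem}

As in \cite{RZ,CRZ}, we obtain $u$ by restricting a solution defined on a larger domain. Fix $R$ with $\Theta\subset B_R$ and a function $\varphi\in C^\infty(\R^n;[0,1])$ that vanishes on $B_R$ and equals $1$ outside $B_{R+1}$. Set
$$
\chi:=1-\varphi\in C_0^\infty(\R^n).
$$
The spaces $H^s_D$ below form the Sobolev scale of the Dirichlet Laplacian on $\Omega$ (see Section \ref{sec2}). On the way we reprove \cite[Theorem 1.2]{CRZ}.

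\begin{theorem}[Linear controllability]\label{linear}
Assume \textup{(H)}, and let $s\in[-2,2]$ and $T>0$. For all $z_0,z_T\in H^s_D$ there is $h\in C([0,T];H^s_D)$ such that the solution $z\in C([0,T];H^s_D)$ of
\begin{equation}\label{lin}
iz_t+\Delta_D z=\varphi h,\qquad z(0)=z_0,
\end{equation}
satisfies $z(T)=z_T$.
\end{theorem}

A few more lines give two complements, which play no role in the proof of Theorem \ref{main}.

\begin{corollary}\label{cor}
Assume \textup{(H)}, and let $n\in\{2,3\}$, $s\in[1,2]$ and $T>0$.
\begin{itemize}
\item[(a)] The conclusion of Theorem \ref{main} holds for this $s$.
\item[(b)] Let $m\in\{3,5\}$. Any two sufficiently small elements of $H^s_D$ are the values at $0$ and $T$ of a solution $v\in C([0,T];H^s_D)$ of
$$iv_t+\Delta_Dv+\lambda|v|^{m-1}v=\varphi h$$
for some $h\in C([0,T];H^s_D)$. Moreover, \textup{(a)} also holds with $|u|^4u$ in place of $|u|^2u$.
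\end{itemize}
\end{corollary}

For $s=1$ and for $s\in(\frac n2,2]$ these statements are in \cite{CRZ}. The range $s\in(1,\frac32]$ for $n=3$ is left open there \cite[Section 5, item (B)]{CRZ}.

\subsection{Novelty and main ingredients}
We keep from \cite{RZ,CRZ} the passage to a larger domain and the form of the contraction, and from \cite{BC,CRZ} the use of local smoothing as a source of compactness. No result of \cite{CRZ} is used. The simplifications are these.
\begin{itemize}
\item[(i)] \emph{One operator, inverted once.} The control Gramian on $L^2$ is $T$ times the identity minus a compact operator, so it is invertible as soon as it is injective.
\item[(ii)] \emph{No unique continuation theorem.} Injectivity follows from a linear dependence between time translates and the absence of eigenvalues. This is a shortened form of the finite-dimensional argument of \cite{BLR}, which is also used in \cite{CRZ}.
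\item[(iii)] \emph{Regularity by translation in time.} Shifting the time interval by $\tau$ changes the Gramian by $O(\tau)$, so its inverse preserves $H^2_D$. This is the principle of \cite{DL,EZ}; no cut-off in time is needed here.
\item[(iv)] \emph{No Strichartz estimate.} The nonlinear equation has to hold only in $\Omega_0$, so we may replace $|v|^2v$ by $\chi|v|^2v$. Local smoothing then takes a source in $L^2_tW^{1,3/2}$ to a solution in $L^\infty_tH^1\cap L^2_tW^{1,3}_{\rm loc}$, and the identity $\frac13+\frac16+\frac16=\frac23$ closes the estimates in both dimensions. For the Cauchy problem, contractions based on local smoothing are classical; see \cite{KPV,BGT}.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec2} fixes the notation and states the smoothing estimate. All proofs are in Section \ref{sec3}, and Section \ref{sec4} contains some final comments.

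\section{Linear estimates in exterior domains}\label{sec2}
Let $\Delta_D$ be the Dirichlet Laplacian in $L^2=L^2(\Omega)$ and let $A=1-\Delta_D$. We denote by $H^s_D$ the Hilbert scale with norms $\|f\|_s=\|A^{s/2}f\|_{L^2}$ and scalar products $(\cdot,\cdot)_s$. We use the following standard facts.
\begin{itemize}
\item The $H^s_D$ form a complex interpolation scale, and $H^{-s}_D$ is dual to $H^s_D$.
\item $H^s_D\hookrightarrow H^s(\Omega)$ for $s\in[0,2]$, and $H^s_D=H^s(\Omega)\cap H^1_0(\Omega)$ for $s\in[1,2]$.
\item Multiplication by a function in $C_0^\infty(\R^n)$ is bounded on $H^s_D$ for $|s|\leq2$.
\end{itemize}
The group $W(t)=e^{it\Delta_D}$ is unitary on each $H^s_D$. We set
$$
\Du f(t)=\int_0^tW(t-r)f(r)\,dr,
$$
so that $W(\cdot)z_0-i\Du f$ solves $iz_t+\Delta_Dz=f$, $z(0)=z_0$. The notation $L^pE$ stands for $L^p(0,T;E)$.

The one nonelementary result behind Theorems \ref{main} and \ref{linear} is the following. It is also the starting point of \cite{CRZ}.

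\begin{proposition}[{Local smoothing, \cite[Proposition 2.7]{BGT}}]\label{bgt}
Assume \textup{(H)} and let $\eta\in C_0^\infty(\R^n)$. With a constant $C$ independent of $T>0$,
\begin{align}
\|\eta W(\cdot)g\|_{L^2H^{s+1/2}_D}&\leq C\|g\|_s,\qquad s\in\{0,1\},\label{hom}\\
\|\eta\,\Du(\eta f)\|_{L^2H^{3/2}_D}&\leq C\|\eta f\|_{L^2H^{1/2}_D}.\label{inhom}
\end{align}
\end{proposition}

In particular, \emph{$\Delta_D$ has no eigenvalue}. Indeed, for an eigenfunction $e$, estimate \eqref{hom} gives $T\|\eta e\|_0^2\leq C^2\|e\|_0^2$ for every $T$. Hence $\eta e=0$ for every $\eta$, which is absurd.

\section{Controllability around the zero solution}\label{sec3}

\subsection{Linear result}
Define a bounded self-adjoint operator on $L^2$, the Gramian, by
$$
\Lambda_Tg=\int_0^TW(-t)\varphi W(t)g\,dt=Tg-K_Tg,\qquad K_Tg=\int_0^TW(-t)\chi W(t)g\,dt .
$$

\begin{proposition}\label{gram}
Assume \textup{(H)}. For all $T>0$ and $s\in[-2,2]$, the operator $\Lambda=\Lambda_T$ is an isomorphism of $H^s_D$.
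\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} \textit{$K_T$ is compact on $L^2$.}
Let $g_j\rightharpoonup0$ in $L^2$ and put $y_j(t)=\chi W(t)g_j$. By Rellich's theorem, multiplication by $\chi$ is compact from $H^{1/2}_D$ to $L^2$, hence by duality from $L^2$ to $H^{-1/2}_D$. So $y_j\to0$ in $L^2H^{-1/2}_D$ by dominated convergence. Since $(y_j)$ is bounded in $L^2H^{1/2}_D$ by \eqref{hom},
$$
\|K_Tg_j\|_0^2\leq T\int_0^T\|y_j\|_0^2\,dt\leq T\,\|y_j\|_{L^2H^{-1/2}_D}\|y_j\|_{L^2H^{1/2}_D}\longrightarrow0 .
$$

\smallskip
\noindent\textbf{Step 2.} \textit{$\Lambda$ is invertible on $L^2$.}
By the Fredholm alternative it suffices to prove injectivity. Let $\Lambda g=0$. Since
$$(\Lambda g,g)_0=\int_0^T\!\!\int_\Omega\varphi|W(t)g|^2\,dx\,dt,$$
we have $\varphi W(t)g=0$ for $t\in[0,T]$. Therefore all the vectors $W(t)g$, $t\in[0,T/2]$, lie in $\ker\Lambda_{T/2}$, which is finite dimensional by Step 1. They thus satisfy a nontrivial linear relation
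$$
F(\Delta_D)g=0,\qquad F(\mu)=\sum_{k=1}^Nc_ke^{it_k\mu},
$$
with distinct $t_k$. The entire function $F\not\equiv0$ has at most countably many zeros, and the spectral measure of $g$ is carried by them. This measure has no atoms, because $\Delta_D$ has no eigenvalue. Hence $g=0$.

\smallskip
\noindent\textbf{Step 3.} \textit{$\Lambda^{-1}$ is bounded on $H^s_D$.}
The operator $W(-\tau)\Lambda W(\tau)$ is given by the same integral as $\Lambda$, taken over $(\tau,T+\tau)$. So the commutator $[\Lambda,W(\tau)]$ has norm at most $2\tau$ on $L^2$ for $\tau>0$. Let $f\in H^2_D$ and $g=\Lambda^{-1}f$. From
$$
\Lambda\big(W(\tau)g-g\big)=W(\tau)f-f+[\Lambda,W(\tau)]g
$$
we get
$$
\tau^{-1}\|W(\tau)g-g\|_0\leq C\big(\|\Delta_Df\|_0+2\|g\|_0\big)\leq C'\|f\|_2 .
$$
As $\tau\to0$, the spectral theorem and Fatou's lemma give $g\in H^2_D$ and $\|g\|_2\leq C\|f\|_2$. Thus $\Lambda^{-1}$, like $\Lambda$, is bounded on $H^2_D$. The range $s\in[0,2]$ follows by interpolation. The range $s\in[-2,0]$ follows by duality, both operators being self-adjoint.
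\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
For $g\in H^s_D$ define
\begin{equation}\label{L}
h_g(t)=iW(t)\Lambda^{-1}W(-T)g,\qquad Lg=-i\Du(\varphi h_g).
\end{equation}
The map $g\mapsto h_g$ is bounded from $H^s_D$ to $C([0,T];H^s_D)$. The function $Lg$ solves \eqref{lin} with $z_0=0$ and $h=h_g$, and
\begin{equation}\label{ends}
(Lg)(0)=0,\qquad(Lg)(T)=W(T)\Lambda\Lambda^{-1}W(-T)g=g .
\end{equation}
Now take $g=z_T-W(T)z_0$, $h=h_g$ and $z=W(\cdot)z_0+Lg$.
\end{proof}

\subsection{Nonlinear results}
From now on $n\in\{2,3\}$ and $s\in[1,2]$. We study
\begin{equation}\label{ext}
iv_t+\Delta_Dv+\lambda a|v|^{m-1}v=\varphi h,\qquad v(0)=v_0,\quad v(T)=v_T .
\end{equation}
For Theorem \ref{main} we need only $a=\chi$ and $m=3$. The cases $a=1$, $m\in\{3,5\}$ serve for Corollary \ref{cor}(b).

\subsubsection{The contraction}
Let $X\hookrightarrow C([0,T];H^s_D)$ be a Banach space on which complex conjugation is an isometry. Call $X$ \emph{admissible} if
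\begin{itemize}
\item[(A1)] $g\mapsto W(\cdot)g$ and $g\mapsto Lg$ are bounded from $H^s_D$ to $X$;
\item[(A2)] $(v_1,\dots,v_m)\mapsto\Du(a\,v_1\cdots v_m)$ is a bounded multilinear map $X^m\to X$.
\end{itemize}

\begin{lemma}\label{fix}
If $X$ is admissible and $\varepsilon=\|v_0\|_s+\|v_T\|_s$ is small enough, then \eqref{ext} has a solution $v\in X$ for some $h\in C([0,T];H^s_D)$.
\end{lemma}

\begin{proof}
For $v\in X$ put
$$
z_v=W(\cdot)v_0+i\lambda\Du(a|v|^{m-1}v),\qquad\Phi(v)=z_v+L\big(v_T-z_v(T)\big).
$$
By \eqref{ends}, a fixed point of $\Phi$ solves \eqref{ext} with $h=h_g$, $g=v_T-z_v(T)$. By (A1) and (A2),
$$
\|\Phi(0)\|_X\leq C\varepsilon,\qquad\|\Phi(v)-\Phi(w)\|_X\leq C\big(\|v\|_X+\|w\|_X\big)^{m-1}\|v-w\|_X .
$$
If $C(4C\varepsilon)^{m-1}\leq\frac12$, then $\Phi$ is a contraction of the closed ball of radius $2C\varepsilon$ into itself.
\end{proof}

\subsubsection{Admissible spaces}
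Let $\Omega_1=\Omega\cap B_{R+2}$, and set
$$
X_1=C([0,T];H^1_D)\cap L^2W^{1,3}(\Omega_1),\qquad X_2=C([0,T];H^2_D).
$$

\begin{lemma}\label{adm}
For $a=\chi$, $m=3$ and $s\in\{1,2\}$, the space $X_s$ is admissible.
\end{lemma}

\begin{proof}
For $s=2$ this is immediate, because $W(t)$ is unitary on $H^2_D$ and $H^2(\Omega)\cap H^1_0(\Omega)$ is an algebra when $n\leq3$.

Let $s=1$, and fix $\eta\in C_0^\infty(\R^n)$ equal to $1$ on $B_{R+2}$. Norms in $W^{1,p}$ are taken over $\Omega_1$. Since $n\leq3$, we have the Sobolev embeddings
\begin{equation}\label{sob}
H^{3/2}_D\hookrightarrow W^{1,3}(\Omega_1),\qquad H^1_D\hookrightarrow L^6(\Omega_1).
\end{equation}

\smallskip
\noindent\textit{(a) Proof of \textup{(A1)}.}
By \eqref{hom} and \eqref{sob}, $\|W(\cdot)g\|_{X_1}\leq C\|g\|_1$. Minkowski's inequality then gives $\|\Du f\|_{X_1}\leq C\|f\|_{L^1H^1_D}$, and the bound on $L$ follows from \eqref{L}.

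\smallskip
\noindent\textit{(b) $\Du$ is bounded from $Y:=L^2W^{1,3/2}_0(\Omega_1)$ to $X_1$.}
Functions on $\Omega_1$ are extended by zero. For $f\in C_0^\infty(\Omega_1)$ and $y\in H^{3/2}_D$, H\"older's inequality gives
\begin{equation}\label{pair}
|(f,y)_1|=\Big|\int_{\Omega_1}\big(f\overline y+\nabla f\cdot\nabla\overline y\big)\,dx\Big|\leq C\|f\|_{W^{1,3/2}}\|y\|_{W^{1,3}} .
\end{equation}
Choose $y=A^{-1/2}f$. Then $(f,y)_1=\|f\|_{1/2}^2$ and $\|y\|_{3/2}=\|f\|_{1/2}$, so \eqref{sob} yields
\begin{equation}\label{dual}
\|f\|_{1/2}\leq C\|f\|_{W^{1,3/2}} .
\end{equation}
Now let $f\in C_0^\infty(\Omega_1\times(0,T))$ and $y=\Du f$. Since $\eta f=f$, estimates \eqref{sob}, \eqref{inhom} and \eqref{dual} give
$$
\|y\|_{L^2W^{1,3}}\leq C\|\eta y\|_{L^2H^{3/2}_D}\leq C\|f\|_{L^2H^{1/2}_D}\leq C\|f\|_Y .
$$
Moreover $\frac d{dt}\|y\|_1^2=2\operatorname{Re}(f,y)_1$ and $y(0)=0$. Hence, by \eqref{pair},
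$$
\sup_{t\in[0,T]}\|y(t)\|_1^2\leq C\|f\|_Y\|y\|_{L^2W^{1,3}}\leq C\|f\|_Y^2 .
$$
The claim follows by density. Note that $Y\hookrightarrow L^2L^2$ by \eqref{dual}, so the extension is still given by the Duhamel integral.

\smallskip
\noindent\textit{(c) Proof of \textup{(A2)}.}
Let $v_1,v_2,v_3\in X_1$. In each term of $\chi v_1v_2v_3$ and of its gradient, at most one $v_j$ is differentiated. Estimate that factor (or $v_1$, if there is none) in $L^3$, and the other two in $L^6$. As $\frac13+\frac16+\frac16=\frac23$, we obtain for almost every $t$
$$
\|\chi v_1v_2v_3\|_{W^{1,3/2}}\leq C\sum_{j=1}^3\|v_j\|_{W^{1,3}}\prod_{k\neq j}\|v_k\|_1 .
$$
The product has zero trace on $\partial\Omega_1$, because the $v_j$ vanish on $\partial\Theta$ and $\chi$ vanishes near $\partial B_{R+2}$. Taking the $L^2$ norm in time gives $\|\chi v_1v_2v_3\|_Y\leq C\prod_j\|v_j\|_{X_1}$, and (b) concludes the proof.
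\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R=R_0$. Apply a bounded extension operator $H^s(\Omega_0)\to H^s(\R^n)$ to $u_0,u_1$, and call $v_0,v_T$ the restrictions to $\Omega$ of the resulting functions. Near $\partial\Omega=\Gamma_2$ they coincide with $u_0,u_1$, so their traces vanish. Thus $v_0,v_T\in H^s_D$, with norms at most $C\delta$.

For small $\delta$, Lemmas \ref{fix} and \ref{adm} provide a solution $v\in C([0,T];H^s_D)$ of \eqref{ext} with $a=\chi$ and $m=3$. In $\Omega_0$ we have $\chi=1$ and $\varphi=0$. Therefore $u=v|_{\Omega_0}$ belongs to $C([0,T];H^s(\Omega_0))$, solves \eqref{nls}, vanishes on $\Gamma_2$, and satisfies $u(0)=u_0$ and $u(T)=u_1$. Its trace on $\Gamma_1$ lies in $C([0,T];H^{s-1/2}(\Gamma_1))$ and is the required boundary control.
\end{proof}

\subsubsection{Complements}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By \eqref{sob}, $X_2\hookrightarrow X_1$. For $1<s<2$ let $X_s=[X_1,X_2]_{s-1}$ be the complex interpolation space, on which conjugation is again an isometry. Evaluation at time $t$ is bounded from $X_s$ to $H^s_D$, uniformly in $t$, and $X_2$ is dense in $X_s$ \cite[Theorem 4.2.2]{BL}. Hence $X_s\hookrightarrow C([0,T];H^s_D)$.

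Linear and multilinear maps that are bounded at both endpoints are bounded between the corresponding complex interpolation spaces \cite[Theorems 4.1.2 and 4.4.1]{BL}. So $X_s$ is admissible, and the proof of Theorem \ref{main} applies unchanged.

(b) Here, and only here, we use a Strichartz estimate, as \cite{CRZ} does. Under (H),
\begin{equation}\label{str}
\|W(\cdot)g\|_{L^4L^\infty(\Omega)}\leq C_T\|g\|_1 .
\end{equation}
For $n=3$ this is in \cite[Section 5]{BSS}. For $n=2$ it follows from the bound $\|W(\cdot)g\|_{L^4W^{3/4,4}(\Omega)}\leq C_T\|g\|_1$ of \cite[Proposition 2.11]{BGT} and Sobolev embedding.

Take $a=1$ and $\widetilde X_1=C([0,T];H^1_D)\cap L^4L^\infty(\Omega)$. By \eqref{str} and Minkowski's inequality, $\Du$ is bounded from $L^1H^1_D$ to $\widetilde X_1$, and (A1) holds. Since $m-1\leq4$,
$$
\|v_1\cdots v_m\|_{L^1H^1_D}\leq C\sum_{j=1}^m\|v_j\|_{L^\infty H^1_D}\prod_{k\neq j}\|v_k\|_{L^4L^\infty},
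$$
which gives (A2). Thus $\widetilde X_1$ is admissible. So is $X_2\hookrightarrow\widetilde X_1$, by the algebra property, and so is $[\widetilde X_1,X_2]_{s-1}$, as in (a). Lemma \ref{fix} gives the first assertion. The second follows by extension and restriction, as in the proof of Theorem \ref{main}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec4}

\subsection{Scope of the results}
In Theorems \ref{main} and \ref{linear}, hypothesis (H) is used only through Proposition \ref{bgt}. The linear result needs just the case $s=0$ of \eqref{hom}, and the uniformity of the constant in $T$ serves only to exclude eigenvalues. The conditional results of \cite[Theorems 1.4 and 1.5]{CRZ}, on internal control near a nonzero trajectory, are not reproved here. Their potentials depend on time, whereas Steps 2 and 3 of Proposition \ref{gram} use invariance under time translations.

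\subsection{Open problems}\leavevmode

\smallskip
\noindent\textbf{(A) The quintic equation.} For $n=3$ and $s=1$, the H\"older argument of Lemma \ref{adm} has no room for a power higher than three. Can quintic boundary controllability be obtained from Proposition \ref{bgt} alone?

\smallskip
\noindent\textbf{(B) Large data.} Smallness is needed in Lemma \ref{fix}. We do not know whether Theorem \ref{main} holds for data of arbitrary size in a prescribed time.

\end{document}
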